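\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Absence of collapse in the Lorentz--Dirac hydrogen atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a radiating point electron in the field of a fixed nucleus, governed by the relativistic Lorentz--Dirac equation, and ask whether it can fall into the nucleus. Eliezer showed in 1943 that it cannot do so along a straight line, and Carati excluded collapse in three dimensions for the nonrelativistic approximation. We settle the problem for the full equation in three dimensions and for every nuclear charge: all solutions exist for all positive time and escape to infinity. Each solution is either a runaway or a scattering state with a limiting velocity, and the sign of one explicit function $w$ separates the two cases. We also show that if the speed is below an explicit threshold, asymptotic to the escape speed, then no choice of the initial acceleration satisfies Dirac's asymptotic condition. Following the work of Kristiansen and Ortega on the damped Kepler problem, we attach a collision manifold by blowup and desingularization. The Coulomb force turns out to be critical for the scaling of the radiation terms, and $w$ decreases strictly on the collision manifold. Collisions remain impossible in the presence of several nuclei and an arbitrary regular external field. For a general attractive central force of magnitude $F(r)$, they occur if and only if $\int_0^1 rF(r)\,dr<\infty$.
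\end{abstract}

\maketitle

\noindent\textbf{keywords.} Blowup, Lorentz--Dirac equation, radiation damping, Kepler problem, collisions, Eliezer's theorem.

\tableofcontents

\section{Introduction}

An accelerated charge radiates, and it is a commonplace that a classical electron must therefore spiral into the nucleus. The usual argument treats the orbit as a slowly shrinking circle and computes the loss of energy from Larmor's formula. This approximation fails near the nucleus, so it cannot decide how the motion ends. For that one needs the equation of motion of a radiating point charge, which is the Lorentz--Dirac equation \cite{Dirac}:
\begin{equation}\label{eq:LD}
 a=f+\dot a-\alpha^2u,\qquad u=\dot x,\quad a=\dot u,\quad x\in\R^3 .
\end{equation}
Here a dot denotes the derivative with respect to proper time $s$, the laboratory time $t$ satisfies $\dot t=\gamma$, and
\begin{equation}\label{eq:notation}
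 \gamma=\sqrt{1+|u|^2},\qquad \alpha=\sqrt{|a|^2-\dot\gamma^2},\qquad f=\gamma\bE+u\wedge\bB .
\end{equation}
The charge of the electron has been absorbed in the fields $\bE$ and $\bB$. The units are such that the mass $m$, the speed of light $c$ and the time $2e^2/(3mc^3)$ are all equal to one. A nucleus of atomic number $Z$ at the origin corresponds to
\begin{equation}\label{eq:coulomb}
 \bE=-k\frac{x}{|x|^3},\qquad \bB=0,\qquad k=\tfrac32Z>0 .
\end{equation}
We address the following question: \textit{Can a solution of \eqref{eq:LD}, \eqref{eq:coulomb} fall into the nucleus, in finite or infinite time, and if not, what happens to it?}

The question goes back to Eliezer \cite{Eliezer43,Eliezer47}. He proved that an electron moving on a line through the nucleus never reaches it. The electron is stopped and then recedes with unbounded acceleration; see \cite{ParrottBook,Parrott} for modern accounts. Eliezer also argued against the existence of spiralling solutions. A proof in three dimensions was given by Carati \cite{Carati} for the nonrelativistic approximation $a=\bE+\dot a$. For the same approximation, Marino \cite{Marino} showed that the solutions which are not runaways are scattering states. Relativistic scattering was studied numerically by Huschilt and Baylis \cite{HB}.

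To our knowledge, the question has remained open for \eqref{eq:LD} itself, outside the rectilinear case. It is not answered by \cite{Carati,Marino}, because nothing keeps the speed small near the nucleus, and relativity changes the nature of the singularity. Indeed, without radiation an \emph{open} set of relativistic orbits falls into the nucleus, see Section~\ref{sec:undamped}.

We prove that no solution falls into the nucleus and that, in fact,
\[
 |x(s)|\to\infty\quad\text{as }s\to\infty
\]
for every initial position, velocity and acceleration and every $k>0$. We also determine the possible final motions.

The method comes from the work of Kristiansen and Ortega \cite{KO} on the Kepler problem with drag, see also \cite{Kristiansen} and, for the conservative prototype, McGehee \cite{McGehee}. In \cite{KO}, conclusions that had been drawn by averaging are tested on the exact equations. The collision is blown up, with weights that balance attraction against damping, and time is rescaled so that the vector field extends to a collision manifold. The behaviour near collision is then read off from the flow on this manifold. For one critical relation between the exponents, a scaling symmetry makes the radial variable decouple.

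For \eqref{eq:LD}, the appropriate transformation is
\[
 x=rn,\qquad a=\frac br,\qquad ds=r\,d\sigma,\qquad n\in S^2 .
\]
It shows that the Coulomb force is critical in a similar sense, and that the inertia of the electron disappears at $r=0$. The outcome is opposite to that of \cite{KO}, where the collision manifold carries an attractor. Here it carries a strictly decreasing function $w$ and has no compact invariant subset. Since the manifold is not compact, this alone does not exclude collisions. However, $w$ satisfies a simple exact equation on the whole phase space, and its sign governs the global dynamics.

\subsection{Overview}
Section~\ref{sec:notion} collects basic properties of \eqref{eq:LD} and defines collapse, and Section~\ref{sec:main} states the results. The blowup, together with the identities that it suggests, is described in Section~\ref{sec:blowup}. Collisions are excluded in Section~\ref{sec:collisions}. The analysis then splits according to the sign of $w$: Section~\ref{sec:runaway} treats $w\le0$ and Section~\ref{sec:scattering} treats $w>0$. In Section~\ref{sec:line} we use rectilinear solutions to test the sharpness of the results. The proofs are assembled in Section~\ref{sec:completing}, and Section~\ref{sec:discussion} contains some comments and open questions.

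\section{The notion of collapse}\label{sec:notion}

Throughout, we write
\[
 r=|x|,\qquad n=\frac xr,\qquad p=\dot r=\ip un,\qquad f_0=\ip{\bE}{u}.
\]

\subsection{The undamped system}\label{sec:undamped}
If the radiation terms $\dot a-\alpha^2u$ are dropped, then \eqref{eq:LD}, \eqref{eq:coulomb} is the relativistic Kepler problem. The energy $h=\gamma-k/r$ and the angular momentum $l=|x\wedge u|$ are conserved, and
\[
 \dot r^2=\Big(h+\frac kr\Big)^2-1-\frac{l^2}{r^2}.
\]
The motion is bounded when $h<1$, so the escape speed is defined by $\gamma-1=k/r$. If $l<k$, the right hand side grows like $r^{-2}$ as $r\to0$, and an incoming particle near the nucleus reaches it in finite time. One would expect radiation to drain $l$ below $k$ and thus to produce a collision.

\subsection{The damped system}
Suppose that $\bE$ and $\bB$ are locally Lipschitz on an open set $\mathcal O\subset\R\times\R^3$. Since $\dot\gamma=\ip ua/\gamma$, equation \eqref{eq:LD} is a first order system for $(t,x,u,a)\in\mathcal O\times\R^6$. By a \emph{solution} we mean a solution on its forward maximal interval $[0,\omega)$ of proper time, with $t(0)=0$.

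The four-vectors $(\dot\gamma,a)$ and $(f_0,f)$ are orthogonal to $(\gamma,u)$ for the Minkowski form of signature $(-,+,+,+)$. This form is positive definite on the orthogonal complement of $(\gamma,u)$, so the Cauchy--Schwarz inequality holds there. The norm of $(\dot\gamma,a)$ is $\alpha$. In particular, $\alpha$ is locally Lipschitz along solutions.

\begin{lemma}\label{lem:basic}
Along every solution,
\begin{gather}
 \ddot\gamma=\dot\gamma+\alpha^2\gamma-f_0,\label{eq:time}\\
 |\dot\gamma|\le|a|\le\alpha\gamma,\label{eq:abound}\\
 |\dot\alpha-\alpha|\le\gamma(|\bE|+|\bB|)\quad\text{almost everywhere}.\label{eq:alpha}
\end{gather}
\end{lemma}
\begin{proof}
Differentiate $\gamma\dot\gamma=\ip ua$ and use \eqref{eq:LD} and $\ip uf=\gamma f_0$. This gives \eqref{eq:time}. Next, $|\dot\gamma|\le|u||a|/\gamma$, so that $\alpha^2\ge|a|^2/\gamma^2$, and \eqref{eq:abound} follows. Finally, by \eqref{eq:LD} and \eqref{eq:time},
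\[
 \tfrac12\tfrac{d}{ds}\alpha^2=\ip{a}{\dot a}-\dot\gamma\ddot\gamma=\alpha^2-\big(\ip af-\dot\gamma f_0\big).
\]
By Cauchy--Schwarz, the last bracket is at most $\alpha|f|\le\alpha\gamma(|\bE|+|\bB|)$ in absolute value. This proves \eqref{eq:alpha} where $\alpha>0$. At a zero of $\alpha$ where $\dot\alpha$ exists, we have $\dot\alpha=0$.
\end{proof}

\begin{lemma}\label{lem:cont}
If $t$ is bounded along a solution, then $\omega<\infty$, and $(t,x)$ converges to a point outside $\mathcal O$ as $s\to\omega$.
\end{lemma}
\begin{proof}
We have $\omega<\infty$ because $\dot t\ge1$, and $x$ converges because $|dx/dt|<1$. If the limit of $(t,x)$ were in $\mathcal O$, the fields would be bounded along the solution. Since $\int_0^\omega\gamma\,ds<\infty$, \eqref{eq:alpha} would then bound $\alpha$, and \eqref{eq:abound} would bound $\log\gamma$ and $a$. The solution would stay in a compact subset of $\mathcal O\times\R^6$, contradicting maximality.
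\end{proof}

\begin{definition}
For a nucleus at the origin, a solution \emph{collapses} if $\liminf_{s\to\omega}r=0$. It has a \emph{collision} if $t$ is bounded and $r\to0$. It is \emph{physical} if $\omega=\infty$ and $\alpha\to0$. It is a \emph{runaway} if $\omega=\infty$ and $e^{-s}\alpha$ has a finite positive limit.
\end{definition}

The requirement $\alpha\to0$ is Dirac's asymptotic condition \cite{Dirac}. It is meant to determine the initial acceleration from the initial position and velocity.

\section{Main result}\label{sec:main}

We allow the nucleus to be screened. Consider central fields
\begin{equation}\label{eq:central}
 \bE=-F(r)\,n,\qquad \bB=0,\qquad F=-\frac{dU}{dr},
\end{equation}
where $U\in C^2((0,\infty))$ satisfies
\begin{equation}\label{eq:A}
 U>0,\qquad \frac{d}{dr}(rU)\le0,\qquad F(r)=O(r^{-2})\ \text{ as }r\to\infty .
\end{equation}
Examples are the Coulomb potential $U=k/r$, the Yukawa potential $U=ke^{-\mu r}/r$ with $\mu>0$, and $U=kr^{-\nu}$ with $\nu\ge1$. Note that \eqref{eq:A} implies
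\begin{equation}\label{eq:Acons}
 rF\ge U>0,\qquad U\ge\frac{U(1)}r\ \text{ for }r\le1,\qquad U\le\frac{U(1)}r\ \text{ for }r\ge1 .
\end{equation}
We define the following function on the phase space:
\begin{equation}\label{eq:w}
 w:=\gamma+\dot\gamma\ip xu-\gamma\ip xa .
\end{equation}

\begin{theorem}\label{thm:main}
Consider \eqref{eq:LD} with a field satisfying \eqref{eq:central} and \eqref{eq:A}. Then every solution has $\omega=\infty$ and $r\to\infty$ as $s\to\infty$. In particular, no solution collapses. Moreover:
\begin{enumerate}
\item If $w\le0$ at some time, then the solution is a runaway and $dr/dt\to1$.
\item If $w>0$ at all times, then the solution is physical. More precisely, $\alpha=O(r^{-2})$, the velocity $u$ converges, and the radiated energy $\int_0^\infty\alpha^2\gamma\,ds$ is finite. At every instant, $\det(x,u,a)=0$ and
\begin{equation}\label{eq:threshold}
 \gamma-1\ge\int_0^\infty e^{-\tau}\,U\big(r+|u|(e^\tau-1)\big)\,d\tau .
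\end{equation}
\end{enumerate}
The initial conditions in case (1) form an open set of full measure.
\end{theorem}

Inequality \eqref{eq:threshold} does not involve the acceleration. It is therefore an obstruction to Dirac's condition. For the Coulomb field, the obstruction can be expressed through
\[
 g(\rho):=\int_0^1\frac{y\,dy}{y+\rho(1-y)}=\frac{1-\rho+\rho\log\rho}{(1-\rho)^2},
\]
which is continuous and decreasing on $[0,\infty)$, with $g(0)=1$.

\begin{cor}\label{cor:coulomb}
Consider \eqref{eq:LD}, \eqref{eq:coulomb}, and fix an initial position $x\neq0$ and velocity $u$.
\begin{enumerate}
\item If $\gamma-1<\frac kr\,g\big(\frac{|u|}{r}\big)$, then the solution is a runaway for every initial acceleration.
\item If $u=|u|n$ and $\gamma-1\ge\frac kr$, then the solution is physical for some initial acceleration.
\end{enumerate}
\end{cor}

\begin{remark}
For any $\theta<1$, item (1) covers all states with $\gamma-1\le\theta k/r$ and $r$ large enough. By item (2), this is false for $\theta=1$. On the first Bohr orbit of hydrogen, $r\approx2.8\times10^4$ and $|u|\approx1/137$. Hence $g(|u|/r)>0.9999$, whereas $\gamma-1\approx k/(2r)$. No physical solution starts from such a state.
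\end{remark}

The absence of collisions does not depend on the spherical symmetry.

\begin{theorem}\label{thm:external}
Let $x_1,\dots,x_N\in\R^3$ be distinct, let $k_1,\dots,k_N>0$, and let $\bE_{\rm ext}$ and $\bB$ be locally Lipschitz on $\R\times\R^3$. Then every solution of \eqref{eq:LD} with
\[
 \bE=-\sum_{j=1}^Nk_j\frac{x-x_j}{|x-x_j|^3}+\bE_{\rm ext}(t,x)
\]
exists for all laboratory times $t\ge0$. In particular, it never reaches a nucleus.
\end{theorem}

What matters instead is the strength of the singularity.

\begin{theorem}\label{thm:criterion}
Consider \eqref{eq:LD}, \eqref{eq:central} with any nonnegative $F\in C^1((0,\infty))$. Then some solution has a collision if and only if
\[
 \int_0^1rF(r)\,dr<\infty .
\]
\end{theorem}

Thus, among the attractive forces $F=kr^{-1-\nu}$, those with $\nu<1$ allow collisions and those with $\nu\ge1$ do not. We call the Coulomb exponent $\nu=1$ \emph{critical}.

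\section{Blowup transformations}\label{sec:blowup}

\subsection{The collision manifold}
Under a dilation of $(t,x,s)$ by a factor $\lambda$, the velocity $u$ is unchanged and $a$ is multiplied by $\lambda^{-1}$. Both radiation terms $\dot a$ and $\alpha^2u$ are multiplied by $\lambda^{-2}$, and so is the Coulomb force. This suggests the blowup
\begin{equation}\label{eq:blowup}
 (r,n,u,b)\in[0,\infty)\times S^2\times\R^3\times\R^3\ \mapsto\
 \begin{cases}x=rn,\\ a=r^{-1}b,\end{cases}
\end{equation}
for $r>0$, with $u$ left unchanged. We desingularize by using the time $\sigma$ with $ds=r\,d\sigma$, and write $()'=\frac{d}{d\sigma}$. Then \eqref{eq:LD} becomes
\begin{equation}\label{eq:blownup}
\begin{aligned}
 r'&=rp,\\
 n'&=u-pn,\\
 u'&=b,\\
 b'&=pb+\Big(|b|^2-\frac{\ip ub^2}{\gamma^2}\Big)u-r^2f+rb,
\end{aligned}
\end{equation}
together with $t'=r\gamma$. The inertial term has turned into $rb$.

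For $F=kr^{-1-\nu}$, we have $-r^2f=kr^{1-\nu}\gamma n$. As $r\to0$, this term vanishes if $\nu<1$ and is unbounded if $\nu>1$. In the critical case $\nu=1$, the system \eqref{eq:blownup} is analytic up to $r=0$, and the \emph{collision manifold} $\{r=0\}$ is invariant. On it, the attraction and the radiation terms have the same order.

\subsection{Coordinates adapted to the blowup}
Put
\[
 q:=\sqrt{\gamma^2-p^2}=\sqrt{1+|u\wedge n|^2}\ge1,
\]
and define the radial rapidity $\eta$ by
\begin{equation}\label{eq:eta}
 p=q\sinh\eta,\qquad \gamma=q\cosh\eta,\qquad\text{so that}\qquad\frac{dr}{dt}=\tanh\eta .
\end{equation}
In the variables \eqref{eq:blowup},
\[
 w=\gamma+\frac{p}{\gamma}\ip ub-\gamma\ip nb .
\]
Hence $q$, $\eta$ and $w$ are independent of $r$ and extend analytically to the collision manifold.

The choice of $w$ has a geometric origin. The radiation term is conformally covariant, see \cite{FRW}, and $\sigma$ is the proper time of the Minkowski metric divided by $r^2$. In that metric the Coulomb field has constant strength, and $w/q$ is the component of the acceleration along the force. We will only need the following computation.

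\begin{lemma}\label{lem:w}
For arbitrary fields, and as long as $r>0$,
\begin{align}
 \eta'&=\gamma-\frac{w}{q^2},\label{eq:etaeq}\\
 w'&=r^2\big(\gamma\ip fn-pf_0\big)+r(w-\gamma),\label{eq:weq}
\end{align}
and
\begin{equation}\label{eq:wbound}
 |w-\gamma|\le rq\alpha .
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $rp=\ip xu$ gives
\begin{equation}\label{eq:pdot}
 r\dot p=q^2-1+\ip xa .
\end{equation}
Since $\tanh\eta=p/\gamma$, we obtain
\[
 q^2r\dot\eta=r(\gamma\dot p-p\dot\gamma)=\gamma q^2-\gamma+\gamma\ip xa-\dot\gamma\ip xu=\gamma q^2-w,
\]
which is \eqref{eq:etaeq}. Next,
\[
 \frac{d}{ds}\ip xu=\gamma^2-1+\ip xa,\qquad\frac{d}{ds}\ip xa=\gamma\dot\gamma+\ip x{\dot a}.
\]
When we differentiate \eqref{eq:w}, all terms containing $\dot\gamma$ cancel, and
\[
 \dot w=\ddot\gamma\ip xu-\gamma\ip x{\dot a}.
\]
Insert \eqref{eq:time} and $\dot a=a+\alpha^2u-f$. The terms containing $\alpha^2$ cancel as well, leaving
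\[
 \dot w=w-\gamma+r\big(\gamma\ip fn-pf_0\big),
\]
which is \eqref{eq:weq}. Finally, $(\gamma-w)/r$ is the Minkowski product of $(\dot\gamma,a)$ and $(p,\gamma n)$. The latter vector is orthogonal to $(\gamma,u)$ and has norm $q$. This gives \eqref{eq:wbound}.
\end{proof}

\subsection{Central fields}
For \eqref{eq:central}, we have $f=-\gamma Fn$ and $f_0=-pF$. Therefore \eqref{eq:weq} reads
\begin{equation}\label{eq:wcentral}
 \dot w=w-\gamma-q^2rF(r).
\end{equation}
In the Coulomb case, this means that
\[
 w'=-kq^2\le-k\qquad\text{on }\{r=0\}.
\]
So the collision manifold contains no equilibria, no periodic orbits and, more generally, no nonempty compact invariant set.

To study infinite times we need two more functions. The first is the classical energy, including the Schott term $-\dot\gamma$. The second is a virial, associated with the dilations used in \eqref{eq:blowup}:
\begin{equation}\label{eq:HPhi}
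 H:=\gamma-\dot\gamma-U(r),\qquad \Phi:=\ip x{u-a}+r(\gamma-\dot\gamma).
\end{equation}

\begin{lemma}\label{lem:HPhi}
Let $V:=\gamma+p\in(0,2\gamma)$. For the field \eqref{eq:central},
\begin{align}
 \dot H&=-\alpha^2\gamma,\label{eq:Heq}\\
 \dot\Phi&=V\big(H+U-rF-r\alpha^2\big)-1,\label{eq:Phieq}\\
 \Phi&=r(V-\dot V)+q^2-1.\label{eq:PhiV}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:time}, $\frac{d}{ds}(\gamma-\dot\gamma)=-\alpha^2\gamma-pF$, which gives \eqref{eq:Heq}. Together with \eqref{eq:LD}, it also gives
\begin{align*}
 \frac{d}{ds}\ip x{u-a}&=\gamma(\gamma-\dot\gamma)-1-r\alpha^2p-\gamma rF,\\
 \frac{d}{ds}\big(r(\gamma-\dot\gamma)\big)&=p(\gamma-\dot\gamma)-r\alpha^2\gamma-prF .
\end{align*}
Their sum is \eqref{eq:Phieq}. Identity \eqref{eq:PhiV} follows from \eqref{eq:pdot}.
\end{proof}

\section{Absence of collisions}\label{sec:collisions}

The goal of this section is the following pair of statements.

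\begin{proposition}\label{prop:central}
Consider the field \eqref{eq:central} with $F\ge0$ of class $C^1$ and $\int_0^1rF\,dr=\infty$. Then no solution has a collision, and $t\to\infty$ along every solution.
\end{proposition}

\begin{proposition}\label{prop:perturbed}
Let $k>0$. Consider a solution along which $t$ is bounded and $\bE=-kr^{-2}n+\bE_1$, where $\bE_1$ and $\bB$ are bounded as $s\to\omega$. Then $r$ does not tend to $0$.
\end{proposition}

\subsection{A barrier}
Both propositions rest on one estimate, which needs no bound on $u$ or $b$. We write $\Psi_+=\max(\Psi,0)$.

\begin{lemma}\label{lem:barrier}
Let $F\ge0$ be continuous on $(0,\infty)$ with $\int_0^1rF\,dr=\infty$. Consider a solution with $r>0$ on a bounded interval $[s_0,\omega)$. Suppose that there is a $C^1$ function $\Psi$ on this interval such that
\begin{equation}\label{eq:barrier}
 \dot\Psi\le\Psi-\tfrac12q^2rF(r),\qquad r\dot\eta\ge\tfrac12\gamma-\Psi_+ .
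\end{equation}
Then $r$ is bounded away from $0$ on $[s_0,\omega)$.
\end{lemma}
\begin{proof}
The function $e^{-s}\Psi$ is nonincreasing, so
\[
 \Psi\le W:=\Psi_+(s_0)\,e^{\omega-s_0}.
\]
Since $\gamma\ge\cosh\eta$, we have $\dot\eta>0$ whenever $\cosh\eta>2W$. Consequently there is a constant $\bar\eta\ge0$ with $\eta\ge-\bar\eta$ on $[s_0,\omega)$.

Let $s_1$ be the first time at which $\Psi\le0$, and put $s_1=\omega$ if there is none. On $[s_0,s_1)$ we have $0<\Psi\le W$, so the first inequality in \eqref{eq:barrier} gives
\[
 \int_{s_0}^{s_1}q^2rF(r)\,ds\le2W(1+\omega-s_0).
\]
Let $G(r)=\int_r^1\rho F(\rho)\,d\rho$. By \eqref{eq:eta} and $q\ge1$,
\[
 \frac{d}{ds}G(r)=-rF(r)\,q\sinh\eta\le q^2rF(r)\sinh\bar\eta .
\]
Hence $G(r)$ is bounded above on $[s_0,s_1)$. Since $G(r)\to\infty$ as $r\to0$, the radius is bounded away from $0$ on this interval.

If $s_1<\omega$, then $\Psi\le0$ on $[s_1,\omega)$, and therefore $\dot\eta\ge\gamma/(2r)>0$. While $\eta<0$, we have $\frac{d}{ds}\log r\ge-\gamma/r\ge-2\dot\eta$. Once $\eta\ge0$, the radius is nondecreasing. Thus $r\ge r(s_1)e^{-2\bar\eta}$ on $[s_1,\omega)$.
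\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
If $t$ is bounded, then $\omega<\infty$ and $r\to0$ by Lemma~\ref{lem:cont}. But $\Psi=w$ satisfies \eqref{eq:barrier}, by \eqref{eq:etaeq} and \eqref{eq:wcentral}. This contradicts Lemma~\ref{lem:barrier}.
\end{proof}

\subsection{Bounded perturbations of the field}
In \eqref{eq:blownup}, a bounded field contributes a term of order $r^2\gamma$. This is not small, because $\gamma$ could be much larger than any power of $1/r$. We absorb the term by subtracting from $w$ a small, increasing multiple of $\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:perturbed}]
Suppose that $r\to0$. We have $\omega<\infty$, and we work on a final interval on which $r\le1$ and $|\bE_1|+|\bB|\le C_1$.

Put $H=\gamma-\dot\gamma-k/r$. By \eqref{eq:time},
\[
 \dot H=-\alpha^2\gamma+\ip{\bE_1}{u}\le C_1\dot t .
\]
Since $t$ is bounded, $H\le C_2$ for some $C_2\ge0$. In other words,
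\begin{equation}\label{eq:gammalow}
 \dot\gamma\ge\gamma-C_2-\frac kr .
\end{equation}
The contributions of $\bE_1$ and $\bB$ to $f$ and to $f_0$ are each at most $C_1\gamma$ in norm. Hence \eqref{eq:weq} gives
\begin{equation}\label{eq:wup}
 \dot w\le w-\gamma-\frac{kq^2}{r}+2C_1\gamma^2 .
\end{equation}
Define
\[
 \lambda:=2C_1\big(t-t(s_0)\big),\qquad\Psi:=w-\lambda\gamma,
\]
where $s_0$ is so close to $\omega$ that $0\le\lambda\le\frac12$ and $\lambda C_2\le1$ on $[s_0,\omega)$. Since $\dot\lambda=2C_1\gamma$, the term $\dot\lambda\gamma$ cancels the last term of \eqref{eq:wup}. Using \eqref{eq:gammalow}, we find
\[
 \dot\Psi\le\Psi-(\gamma-\lambda C_2)-\frac{k(q^2-\lambda)}{r}\le\Psi-\frac{kq^2}{2r}.
\]
Moreover, by \eqref{eq:etaeq},
\[
 r\dot\eta=\gamma-\frac{\Psi+\lambda\gamma}{q^2}\ge\tfrac12\gamma-\Psi_+ .
\]
So \eqref{eq:barrier} holds with $F=k/r^2$, and Lemma~\ref{lem:barrier} contradicts $r\to0$.
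\end{proof}

\section{Runaway for $w\le0$}\label{sec:runaway}

In this section and the next, we assume \eqref{eq:central} and \eqref{eq:A}. By \eqref{eq:Acons}, $\int_0^1rF\,dr=\infty$. Proposition~\ref{prop:central} therefore shows that $t\to\infty$ as $s\to\omega$.

\begin{proposition}\label{prop:runaway}
If $w(s_1)\le0$ for some $s_1\in[0,\omega)$, then the solution is a runaway and $dr/dt\to1$.
\end{proposition}
\begin{proof}
By \eqref{eq:wcentral}, $e^{-s}w$ is strictly decreasing, so $w<0$ for $s>s_1$. Then \eqref{eq:etaeq} gives
\[
 \frac{d\eta}{dt}\ge\frac1r\ge\frac{1}{r(0)+t}.
\]
Hence $\eta\to\infty$. By \eqref{eq:eta}, $dr/dt\to1$, and so $r/t\to1$. It follows from \eqref{eq:A} that
\begin{equation}\label{eq:tail}
 \int_s^\omega\gamma F\,ds=\int_{t(s)}^\infty F\,dt=O\Big(\frac1{t(s)}\Big)\qquad\text{as }s\to\omega .
\end{equation}
By \eqref{eq:alpha}, $|\frac{d}{ds}(e^{-s}\alpha)|\le e^{-s}\gamma F$. Thus $e^{-s}\alpha$ has a finite limit $\alpha_\infty\ge0$ as $s\to\omega$. If $\omega$ were finite, then $\alpha$ would be bounded. By \eqref{eq:abound}, $\gamma$ and then $t$ would be bounded too, which is false. So $\omega=\infty$.

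Suppose that $\alpha_\infty=0$. Integrating from $s$ to $\infty$ and using \eqref{eq:tail}, we get $\alpha=O(1/t)$, so that $r\alpha$ is bounded. On the other hand, \eqref{eq:wbound} and $w<0$ give
\[
 r\alpha\ge\frac{\gamma-w}{q}\ge\cosh\eta\to\infty .
\]
This contradiction shows that $\alpha_\infty>0$.
\end{proof}

\section{Scattering for $w>0$}\label{sec:scattering}

We now turn to the remaining solutions.

\begin{proposition}\label{prop:scattering}
If $w>0$ on $[0,\omega)$, then $\omega=\infty$, $r\to\infty$, and all the conclusions of Theorem~\ref{thm:main}(2) hold.
\end{proposition}

We fix such a solution and divide the proof into five lemmas. The first is the main one. It excludes the slow spiral, along which the energy would tend to $-\infty$.

\begin{lemma}\label{lem:energy}
We have $\omega=\infty$ and $H>0$ on $[0,\infty)$. In particular,
\begin{equation}\label{eq:radiated}
 \int_0^\infty\alpha^2\gamma\,ds\le H(0).
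\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:wcentral}, $\frac{d}{ds}(e^{-s}w)\le-e^{-s}\gamma$. Since $w>0$,
\begin{equation}\label{eq:integrable}
 \int_0^\omega e^{-s}\gamma\,ds\le w(0).
\end{equation}
As $\int_0^\omega\gamma\,ds=\lim t=\infty$, this forces $\omega=\infty$.

Suppose that $H\le0$ at some time. By \eqref{eq:Heq}, $H\le0$ at all later times. Since $U\le rF$ and $V>0$, \eqref{eq:Phieq} then gives $\dot\Phi\le-1$. So $\Phi\le0$ for all $s\ge s_2$, for some $s_2$. By \eqref{eq:PhiV} and $q\ge1$, this implies $\dot V\ge V$. Hence
\[
 2\gamma\ge V\ge V(s_2)e^{s-s_2}\qquad\text{for }s\ge s_2,
\]
which contradicts \eqref{eq:integrable}. Therefore $H>0$, and \eqref{eq:radiated} follows from \eqref{eq:Heq}.
\end{proof}

By \eqref{eq:radiated} and Cauchy--Schwarz, $\varepsilon(s):=\int_s^{s+1}\alpha\to0$ as $s\to\infty$. From \eqref{eq:abound} we obtain, for $0\le\tau\le1$,
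\begin{equation}\label{eq:slow}
 \Big|\log\frac{\gamma(s+\tau)}{\gamma(s)}\Big|\le\varepsilon(s),\qquad
 |u(s+\tau)-u(s)|\le\varepsilon(s)e^{\varepsilon(s)}\gamma(s).
\end{equation}
We will combine this with the definition of $H$, written as
\begin{equation}\label{eq:gammadot}
 \dot\gamma=\gamma-H-U(r),\qquad0<H\le H(0).
\end{equation}

\begin{lemma}\label{lem:gamma}
$\Gamma:=\sup_{s\ge0}\gamma(s)$ is finite.
\end{lemma}
\begin{proof}
Otherwise $\gamma_j:=\gamma(s_j)\to\infty$ along a sequence $s_j\to\infty$. Put $e_j=u(s_j)/|u(s_j)|$. By \eqref{eq:slow}, $\gamma/\gamma_j\to1$ uniformly on $[s_j,s_j+1]$, and $\ip u{e_j}\ge\gamma_j/2$ on this interval for large $j$.

If $\ip x{e_j}\ge0$ at the midpoint of the interval, then $r\ge\gamma_j/8$ on its last quarter. If not, then $r\ge\gamma_j/8$ on its first quarter. On the quarter so chosen, $U(r)\to0$ uniformly, by \eqref{eq:Acons}. Hence \eqref{eq:gammadot} gives $\dot\gamma\ge\gamma_j/2$ there, for large $j$. So $\gamma$ increases by at least $\gamma_j/8$, which contradicts $\gamma/\gamma_j\to1$.
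\end{proof}

\begin{lemma}\label{lem:escape}
$r\to\infty$ as $s\to\infty$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $s_j\to\infty$ along which $x(s_j)\to x_*$ and $u(s_j)\to u_*$. By \eqref{eq:slow} and Lemma~\ref{lem:gamma},
\[
 u(s_j+\tau)\to u_*,\qquad x(s_j+\tau)\to y(\tau):=x_*+\tau u_*,
\]
uniformly for $\tau\in[0,1]$. Integration of \eqref{eq:gammadot} gives $\int_{s_j}^{s_j+1}U(r)\,ds\le2\Gamma$. Since $U(r)\to\infty$ as $r\to0$, the function $y$ is not identically zero. Choose an open interval $J\subset(0,1)$ such that $y\ne0$ on $\overline J$.

Write \eqref{eq:LD} as
\[
 \ddot u-\dot u=\alpha^2u+\gamma F(r)n .
\]
Evaluate this at $s_j+\tau$, multiply by $\varphi\in C_c^\infty(J)$ and integrate over $\tau$. After integration by parts, the left hand side tends to $u_*\int(\ddot\varphi+\dot\varphi)\,d\tau=0$. The contribution of $\alpha^2u$ tends to $0$ by \eqref{eq:radiated}. Therefore
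\[
 \int_J\varphi\,F(|y|)\frac{y}{|y|}\,d\tau=0\qquad\text{for all }\varphi\in C_c^\infty(J).
\]
This is impossible, since $F>0$.
\end{proof}

\begin{lemma}\label{lem:limit}
We have $\alpha=O(r^{-2})$ and $\det(x,u,a)\equiv0$. The velocity $u$ converges, and $H\ge1$.
\end{lemma}
\begin{proof}
By \eqref{eq:alpha}, $\frac{d}{ds}(e^{-s}\alpha)\ge-\Gamma e^{-s}F$, and $\liminf_{s\to\infty}e^{-s}\alpha=0$ by \eqref{eq:radiated}. Hence
\[
 \alpha(s)\le\Gamma\int_0^\infty e^{-\tau}F\big(r(s+\tau)\big)\,d\tau .
\]
By Lemma~\ref{lem:escape}, $r_0:=\inf r>0$, and $F(r)\le Cr^{-2}$ for $r\ge r_0$. Also
\[
 r(s)\le r(s+\tau)+\Gamma\tau\le r(s+\tau)\Big(1+\frac{\Gamma\tau}{r_0}\Big).
\]
These estimates give $\alpha=O(r^{-2})$. By \eqref{eq:abound}, $a$ and $\dot\gamma$ are $O(r^{-2})$ as well.

The determinant $D=\det(x,u,a)$ satisfies $\dot D=\det(x,u,\dot a)=D$, because $f$ is parallel to $x$. Since $D=O(1/r)$, it vanishes identically.

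The function $H$ is nonincreasing and positive, so it has a limit $\gamma_\infty$. By \eqref{eq:gammadot}, $\gamma\to\gamma_\infty$. In particular $H\ge\gamma_\infty\ge1$. If $\gamma_\infty=1$, then $u\to0$. If $\gamma_\infty>1$, then
\[
 \frac{d^2}{ds^2}\frac{r^2}{2}=|u|^2+\ip xa\to\gamma_\infty^2-1>0 .
\]
In that case $r$ grows linearly in $s$. So $a$ is integrable and $u$ converges.
\end{proof}

\begin{lemma}\label{lem:threshold}
Inequality \eqref{eq:threshold} holds for every $s\ge0$.
\end{lemma}
\begin{proof}
Let $K=\gamma-1$. By \eqref{eq:gammadot} and $H\ge1$,
\[
 \dot K\le K-U(r).
\]
Since $K\ge0$, integration over $[s,\infty)$ gives
\[
 K(s)\ge\int_0^\infty e^{-\tau}U\big(r(s+\tau)\big)\,d\tau .
\]
The same differential inequality gives $K(s+\tau)\le e^\tau K(s)$. As $|u|^2=K(K+2)$, we have $|u(s+\tau)|\le e^\tau|u(s)|$, and consequently
\[
 r(s+\tau)\le r(s)+|u(s)|(e^\tau-1).
\]
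The result follows because $U$ is decreasing.
\end{proof}

Lemmas~\ref{lem:energy}--\ref{lem:threshold} prove Proposition~\ref{prop:scattering}.

\section{Rectilinear solutions}\label{sec:line}

For a central field, substitute $x=rn$ and $u=n\sinh\eta$ in \eqref{eq:LD}, with $n$ constant. Then $\gamma=\cosh\eta$ and $\alpha=|\dot\eta|$, and the equation reduces to the system used by Eliezer \cite{Eliezer43}:
\begin{equation}\label{eq:line}
 \dot r=\sinh\eta,\qquad\ddot\eta=\dot\eta+F(r).
\end{equation}
It provides the examples that we need.

\begin{proposition}\label{prop:weak}
Let $F\ge0$ be of class $C^1$ with $\int_0^1rF\,dr<\infty$. Then \eqref{eq:line} has a solution with a collision.
\end{proposition}
\begin{proof}
Choose $r_0>0$ with $e^{r_0}\int_0^{r_0}\rho F(\rho)\,d\rho<1$, and take
\[
 r(0)=r_0,\qquad\eta(0)=-2,\qquad\dot\eta(0)=0 .
\]
As long as $\eta<-1$, we have $\dot r<-1$ and hence $s\le r_0$. Therefore
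\[
 0\le\dot\eta(s)=\int_0^se^{s-\tau}F(r(\tau))\,d\tau\le e^{r_0}\int_{r(s)}^{r_0}F(\rho)\,d\rho .
\]
A second integration gives
\[
 0\le\eta(s)+2\le e^{r_0}\int_0^{r_0}\!\!\int_r^{r_0}F(\rho)\,d\rho\,dr=e^{r_0}\int_0^{r_0}\rho F(\rho)\,d\rho<1 .
\]
So $\eta$ stays in $[-2,-1)$. The solution reaches $r=0$ in finite proper time, with $\gamma$ bounded.
\end{proof}

\begin{proposition}\label{prop:shoot}
Let $F=k/r^2$, $r_0>0$ and $\eta_0>0$, with $\cosh\eta_0-1\ge k/r_0$. Then \eqref{eq:line} has a solution with $r(0)=r_0$, $\eta(0)=\eta_0$ and $0<\eta\le\eta_0$ for all $s\ge0$.
\end{proposition}
\begin{proof}
We vary $\xi=\dot\eta(0)<0$. The solution starts in $\mathcal D=\{\eta>0,\ \dot\eta<0\}$. In $\mathcal D$ the radius increases, so the solution exists for as long as it stays there.

Suppose that it leaves $\mathcal D$ for the first time at $s_1$, with $\dot\eta(s_1)=0$. Then, for $0\le s\le s_1$,
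\[
 -\dot\eta(s)=\int_s^{s_1}e^{s-\tau}F(r(\tau))\,d\tau\le F(r(s)).
\]
Hence $\frac{d}{ds}(\cosh\eta-k/r)=(\dot\eta+F)\sinh\eta\ge0$. It follows that $\cosh\eta(s_1)\ge1+k/r(s_1)$, so $\eta(s_1)>0$.

A solution can therefore leave $\mathcal D$ in only two ways: through $\dot\eta=0$ with $\eta>0$, or through $\eta=0$ with $\dot\eta<0$. Both crossings are transverse, so the corresponding sets of values of $\xi$ are open. They are disjoint. The first contains all $\xi$ close to $0$, since $F(r_0)>0$. The second contains all $\xi<-F(r_0)$, since then $\ddot\eta<0$ in $\mathcal D$. As $(-\infty,0)$ is connected, some $\xi$ belongs to neither set. The corresponding solution stays in $\mathcal D$ forever.
\end{proof}

\section{Completing the proofs}\label{sec:completing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items (1) and (2) are Propositions~\ref{prop:runaway} and \ref{prop:scattering}. They cover all solutions, and in both cases $\omega=\infty$ and $r\to\infty$. In case (1) we have $w<0$ at some time, which is an open condition on the initial data. The initial data of case (2) lie in the null set $\{\det(x,u,a)=0\}$.
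\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coulomb}]
For $U=k/r$, the substitution $y=e^{-\tau}$ shows that the right hand side of \eqref{eq:threshold} equals $\frac kr\,g(|u|/r)$. This proves (1). For (2), take the solution given by Proposition~\ref{prop:shoot}. It has $dr/dt\le\tanh\eta_0<1$, so it belongs to case (2) of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:external}]
If $t$ is bounded, then $x$ converges to some $x_j$, by Lemma~\ref{lem:cont}. Move $x_j$ to the origin. The external field and the fields of the other nuclei are bounded along the solution as $s\to\omega$. This contradicts Proposition~\ref{prop:perturbed}.
\end{proof}

Finally, Theorem~\ref{thm:criterion} is the combination of Propositions~\ref{prop:central} and \ref{prop:weak}.

\section{Discussion}\label{sec:discussion}

We have determined the fate of every solution of the Lorentz--Dirac equation in the field of a fixed nucleus. The electron always leaves. If it starts below the threshold of Corollary~\ref{cor:coulomb}, it leaves as a runaway, whatever its initial acceleration. So \textit{in Dirac's theory the hydrogen atom does not collapse, and its Bohr orbits cannot be continued as physical solutions.}

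This is a statement about the equation and not about real electrons, since classical electrodynamics is not valid at the distances involved. It does, however, limit a common interpretation of the equation. For regular fields and weak damping, the physical solutions are understood to form a repelling slow manifold, on which the motion is approximated by the Landau--Lifshitz equation \cite{Spohn}. For the Coulomb field, the nonrelativistic Landau--Lifshitz equation does describe an inward spiral \cite{Rajeev}. Our results do not prevent a solution of \eqref{eq:LD} from following such a spiral for a long time. They show that every solution which starts near it, with sufficiently large radius and well below the escape speed, ends as a runaway.

The conclusion $r\to\infty$ does not extend to the setting of Theorem~\ref{thm:external}. For two nuclei and no external field, the line through the nuclei is invariant. By Theorem~\ref{thm:external}, an electron that moves on this line and starts between the nuclei stays between them forever. It would be interesting to classify the final motions for several nuclei.

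We have not treated the recoil of the nucleus. Inertia disappears on the collision manifold of \eqref{eq:blownup}, so a large nuclear mass is not obviously a small perturbation at very short distances. The corresponding two-body problem has state-dependent delays, and we do not know whether it admits an analogue of $w$.

\end{document}
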